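# A short proof of the Lifshitz tail for the Anderson model on nested fractals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balsam, Kaleta, Olszewski and Pietruska-Pałuba proved that the integrated density of states (IDS) of $\phi(-\mathcal L)+V^\omega$ exists and has a Lifshitz tail. Here $\mathcal L$ is the Laplacian on a nested fractal, $\phi$ is a Bernstein function and $V^\omega$ is an alloy-type potential. We derive both theorems, under slightly weaker hypotheses, from two short deterministic lemmas. The first bounds numbers of eigenvalues by numbers of cells. The second shows that the heat trace is additive over cells, up to an error of one per vertex.

## 1. Introduction

**Previous results.** For the Laplacian with Poisson disorder, Lifshitz tails were proved by Pietruska-Pałuba [16] on the Sierpiński gasket and by Shima [17] on nested fractals. Kaleta and Pietruska-Pałuba treated non-local operators $\phi(-\mathcal L)$ on the gasket [9] and in $\mathbb R^d$ [10]. The best result for alloy-type potentials on nested fractals is due to Balsam, Kaleta, Olszewski and Pietruska-Pałuba [1, Theorems 3.1 and 4.1].

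Their existence proof uses periodized potentials, bridge measures, exit-time bounds and estimates of the reflected heat kernel. Their proof of the tail uses periodization, Temple's inequality, eigenvalue estimates from [3, 10] and a Tauberian theorem from [10]. The 2026 sequel [2] adapts this method to Poisson potentials.

On graphs, Shou, Wang and Zhang [18] treat the local operator by Dirichlet–Neumann bracketing. Gebert and Rojas-Molina [7] transfer bracketing to the fractional Laplacian on $\mathbb Z^d$ by operator monotonicity, a property that general Bernstein functions lack.

**What is new.** We give a new proof of both theorems of [1] that needs none of the tools just listed.

* For the tail, we count eigenvalues directly (Lemma 3). Concavity of $\phi$ is enough to handle the non-locality.
* For existence, we show that cutting the fractal at $r$ vertices changes the heat trace by at most $r$, uniformly in $\phi$, in time and in the potential (Lemma 4).

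The proof also shows that two hypotheses of [1] can be relaxed. The single-site distribution function need not be continuous near $0$, and condition (W1) of [1] can be replaced by local integrability.

**Borrowed ideas.** The scheme of good and bad boxes goes back to Kirsch and Martinelli [12] and Simon [19]. Deriving a Poincaré inequality from a heat kernel lower bound is an idea of Kusuoka and Stroock [14]. The upper eigenvalue bound for subordinate operators is in the spirit of Chen and Song [3]. The finite-rank comparison of boundary conditions for the free Laplacian is due to Fukushima [5] and Kigami and Lapidus [11].

## 2. Setting and statements

We use the setting of [1] and none of its results. All functions are real. The fractal-specific input is collected in the next three paragraphs.

**Cells.** Let $K_0$ be a planar simple nested fractal generated by $N$ similitudes of ratio $1/L$, one of which fixes the origin, with $k\ge3$ essential fixed points. Put $K_m=L^mK_0$, $K=\bigcup_m K_m$ and $d=\log N/\log L$. Let $\mu$ be the Hausdorff measure on $K$ with $\mu(K_0)=1$. Spatial integrals are taken with respect to $\mu$.

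For each $m\in\mathbb Z$, the set $K$ is a locally finite union of *$m$-cells* (the $m$-complexes of [1]). An $m$-cell is a translate of $K_m$. It has measure $N^m$ and $k$ vertices, and it is the union of $N$ cells of level $m-1$. Distinct $m$-cells meet only in common vertices. The sets $\mathcal V_m$ of vertices of $m$-cells satisfy $\mathcal V_{m+1}\subset\mathcal V_m$. We write $C_m(x)$ for the union of the $m$-cells containing $x$.

Points of $\mathcal V_0$ are called *sites* and are denoted by $v,w$. Since the $m$-cells are translates of each other, a point lies in at most $k$ of them. For $m\geq0$, the number $n_m$ of sites in an $m$-cell therefore satisfies
$$N^m\le n_m\le kN^m .$$
For $m<0$, an $m$-cell contains at most $k$ sites.

**Brownian motion** [5, 13, 15]. The Brownian motion $Z$ on $K$ is a conservative $\mu$-symmetric Feller diffusion with generator $\mathcal L=-A$. Its transition density satisfies, with constants $c_1,c_2,c_3>0$ and $d_J>1$,
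$$c_1u^{-d/d_w}\exp\Big(-c_2\big(|x-y|^{d_w}/u\big)^{1/(d_J-1)}\Big)\le h_u(x,y)\le c_3u^{-d/d_w}. \tag{1}$$
Let $\sigma_m=\inf\{u\ge0:Z_u\in\mathcal V_m\}$. Up to this time, $Z$ stays in its initial $m$-cell. For an $m$-cell $\Delta$, let $-A_\Delta$ be the generator on $L^2(\Delta)$ of $Z$ killed at $\sigma_m$. By scaling and invariance under local isometries, a similarity of $K_0$ onto $\Delta$ that maps vertices to vertices carries $A_{K_0}$ to $L^{md_w}A_\Delta$. The heat kernel of $A_\Delta$ is bounded by (1), so $A_\Delta$ has compact resolvent and bounded eigenfunctions.

**Folding** [8]. As in [1], we assume the good labeling property. It provides maps $\pi_m:K\to K_m$, $m\geq 0$, with the following properties.

* The map $\pi_m$ is the identity on $K_m$. It maps each $m$-cell isometrically onto $K_m$, vertices onto vertices and sites onto sites.
* We have $\pi_m\circ\pi_n=\pi_m$ for $n\ge m$.
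* The process $\pi_M(Z)$ is a $\mu$-symmetric Feller process on $K_M$, the reflected Brownian motion. We denote its generator by $-A^{\rm N}_M$.

**Subordination.** Let $\phi$ be a Bernstein function with $\phi(0)=\phi(0+)=0$ satisfying

**(B)** $\phi(s)\asymp s^{\alpha/d_w}$ near $0$ for some $\alpha\in(0,d_w]$, and $\phi(s)/\log s\to\infty$ as $s\to\infty$.

Let $S$ be a subordinator with Laplace exponent $\phi$, independent of $Z$, and let $X_t=Z_{S_t}$. Put $\gamma=d/d_w$. By (1) and (B), the density $p_t=\mathbf E\,h_{S_t}$ of $X_t$ satisfies
$$p_t(x,y)\le c_3\,\mathbf E S_t^{-\gamma}=\frac{c_3}{\Gamma(\gamma)}\int_0^\infty s^{\gamma-1}e^{-t\phi(s)}\,ds=:\beta_t<\infty. \tag{2}$$

**Finite-volume operators.** Let $0\le m\le M$ and $0\le U\in L^1(K_M)$, and put $Y=\pi_M(X)$. Let $A_\oplus$ be the direct sum of the $A_\Delta$ over the $m$-cells $\Delta\subset K_M$. The Feynman–Kac formula
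$$e^{-tH}f(x)=\mathbf E^x\Big[e^{-\int_0^tU(Y_s)\,ds}f(Y_t);\ \Omega_t\Big] \tag{3}$$
gives three self-adjoint operators $H$ on $L^2(K_M)$:

| event $\Omega_t$ | operator $H$ |
|---|---|
| $\{S_t<\sigma_m\}$ | the cut operator $\phi(A_\oplus)+U$ |
| $\{t<\tau_M\}$, where $\tau_M$ is the exit time of $X$ from $K_M$ | the Dirichlet operator $H^{\rm D}_M(U)$ |
| the whole path space | the Neumann operator $H^{\rm N}_M(U)=\phi(A^{\rm N}_M)+U$ |

Each event is contained in the next. On the first two, $Y=X$ up to time $t$. The last two operators are those of [1].

We use two standard facts about killed processes [6, §§4.4, 6.1]. First, the quadratic form of $A_\oplus$ is a restriction of that of $A$. Second, the form of $H^{\rm D}_M(U)$ is
$$\mathcal Q(f)+\int Uf^2,\qquad \mathcal Q(f)=\|\phi(A)^{1/2}f\|_2^2,$$
defined on those $f\in L^2(K)$ vanishing outside $K_M$ for which it is finite.

**The potential.** Let
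$$V(x)=\sum_v\xi_vW(x,v).$$
The $\xi_v$ are i.i.d., nonnegative and nondegenerate, with distribution function $F$ and finite mean $\bar\xi$. Expectation over them is written $\mathbb E$. The profile $W\ge0$ is Borel. Put $[v]_m=\{w:\pi_mw=\pi_mv\}$ and consider the following conditions.

**(W1′)** $W(\cdot,v)$ is locally integrable for each $v$.

**(W2)** There is $m_*\geq0$ such that for all $m\ge m_*$ and all $x,v$,
$$\sum_{w\in[v]_m}W(\pi_mx,w)\le\sum_{w\in[v]_m}W(\pi_{m+1}x,w).$$

**(W3)** The numbers $\varepsilon_m=\sup_x\sum_{v\notin C_m(x)}W(x,v)$ satisfy $\sum_{m\ge0}\varepsilon_m<\infty$.

**(W4)** For some $M_0$, $W(x,v)=0$ whenever $v\notin C_{M_0}(x)$. Moreover $w_1:=\sup_v\int W(\cdot,v)<\infty$.

**(W5)** For some $m_1<0$ and $w_0>0$, $W(x,v)\ge w_0$ whenever $v\in C_{m_1}(x)$.

Conditions (W2)–(W5) are those of [1]. (There the supremum in (W4) is printed over the integration variable, but is used as a supremum over $v$.)

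Condition (W1) of [1] implies (W1′). Indeed, it includes the local Kato condition, which gives $\int_\Delta\int_0^tp_s(x,y)W(y,v)\,ds\,\mu(dy)<\infty$ for each cell $\Delta$ and small $t$. By (1), $\int_0^tp_s(x,y)\,ds$ is bounded away from zero on $\Delta\times\Delta$.

For $\bullet\in\{\mathrm D,\mathrm N\}$, let $\mathcal N^\bullet_M$ be $N^{-M}$ times the eigenvalue counting measure of $H^\bullet_M(V)$. We check in Section 4 that $V$ is almost surely locally integrable and that the spectra are discrete.

**Theorem 1 (existence).** *Assume (B), (W1′), (W2) and (W3). Almost surely, $\mathcal N_M^{\rm D}$ and $\mathcal N^{\rm N}_M$ converge vaguely to the same nonrandom measure $\mathcal N$ on $[0,\infty)$.*

**Theorem 2 (Lifshitz tail).** *Assume also (W4) and (W5). There are $c,C>0$ such that for all sufficiently small $\lambda>0$,*
$$F(c\lambda)^{C\lambda^{-d/\alpha}}\le\mathcal N([0,\lambda])\le F(C\lambda)^{c\lambda^{-d/\alpha}}.$$

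Suppose, as in [1], that $F>0$ on $(0,\infty)$. Put $g(r)=-\log F(D_0/r)$ with any $D_0>0$, and let $R=D_0/c$ and $\widetilde R=D_0/C$. Since $F<1$ near $0$, taking logarithms gives
$$-C\le\liminf_{\lambda\searrow0}\frac{\lambda^{d/\alpha}\log\mathcal N([0,\lambda])}{g(R/\lambda)},\qquad
\limsup_{\lambda\searrow0}\frac{\lambda^{d/\alpha}\log\mathcal N([0,\lambda])}{g(\widetilde R/\lambda)}\le-c .$$
This is [1, Theorem 4.1].

## 3. The Lifshitz tail

In this section we take Theorem 1 for granted. Its proof in Section 4 is independent.

Put $E_m=\phi(L^{-md_w})$. Since $\phi$ is increasing and concave with $\phi(0)=0$,
$$\min(1,r)\,E_m\le\phi(rL^{-md_w})\le\max(1,r)\,E_m\qquad(r\ge0). \tag{4}$$

**Lemma 3.** *There are $a,b>0$, depending only on the fractal, such that the following holds for all $0\le m\le M$, $0\le U\in L^1(K_M)$ and $\theta\in(0,1]$.*

*(i) The number of eigenvalues of $H^{\rm D}_M(U)$ in $[0,a\theta E_m)$ is at most the number of $m$-cells $\Delta\subset K_M$ with $\mu(\Delta\cap\{U\ge E_m\})<\theta N^m$.*

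*(ii) The number of eigenvalues of $H^{\rm D}_M(U)$ in $[0,bE_m]$ is at least the number of $m$-cells $\Delta\subset K_M$ with $\int_\Delta U\le E_mN^m$.*

*Proof.* (i) Let $u=L^{md_w}$. By (1), there is $a\in(0,\frac12]$, independent of $m$, such that $h_u\ge4aN^{-m}$ on $\Delta\times\Delta$ for every $m$-cell $\Delta$. For $f$ in the form domain, put
$$J_\Delta=N^{-m}\iint_{\Delta\times\Delta}(f(x)-f(y))^2 .$$
By (4), $\phi(s)\ge E_m(1-e^{-us})$ for all $s\ge0$. The spectral theorem gives
$$\mathcal Q(f)\ge E_m\langle f,(1-e^{-uA})f\rangle=\frac{E_m}2\iint h_u(x,y)(f(x)-f(y))^2\ge2aE_m\sum_\Delta J_\Delta. \tag{5}$$

Call $\Delta$ *bad* if $G=\Delta\cap\{U\ge E_m\}$ has measure less than $\theta N^m$. If $\Delta$ is not bad, integrate $f(x)^2\le2(f(x)-f(y))^2+2f(y)^2$ over $(x,y)\in\Delta\times G$ and divide by $N^m$. This gives
$$\theta\int_\Delta f^2\le2J_\Delta+\frac2{E_m}\int_\Delta Uf^2. \tag{6}$$
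If $\Delta$ is bad, (6) still holds provided $\int_\Delta f=0$, because then $J_\Delta=2\int_\Delta f^2$.

Multiply (6) by $aE_m$, sum over $\Delta\subset K_M$, and use (5) and $2a\le1$. We obtain
$$\mathcal Q(f)+\int Uf^2\ge a\theta E_m\|f\|_2^2$$
on a subspace whose codimension is at most the number of bad cells. The min-max principle gives (i).

(ii) Fix a normalized eigenfunction $\psi$ of $A_{K_0}$, with eigenvalue $\kappa$. Dilate and translate it to a function $\psi_\Delta$ on each cell counted in (ii), extended by zero. Then $\|\psi_\Delta\|_2^2=N^m$ and
$$\int U\psi_\Delta^2\le\|\psi\|_\infty^2E_m\|\psi_\Delta\|_2^2.$$

Let $f$ be a unit vector in the span of these functions. The cells are disjoint up to null sets, so $\int Uf^2\le\|\psi\|_\infty^2E_m$. Also, $f$ is an eigenfunction of $A_\oplus$ with eigenvalue $\kappa L^{-md_w}$, so $\|A^{1/2}f\|_2^2=\kappa L^{-md_w}$. Apply Jensen's inequality to the spectral measure of $A$ in the state $f$, and then use (4):
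$$\mathcal Q(f)\le\phi(\kappa L^{-md_w})\le(1+\kappa)E_m.$$
The min-max principle gives (ii) with $b=1+\kappa+\|\psi\|_\infty^2$. ∎

**Proof of Theorem 2.** The $\xi_v$ are nonnegative and nondegenerate, so there is $p_0\in(0,1)$ with $F\le p_0$ near $0$. Fix $\delta\in(0,\frac14]$ so small that $(e/\delta)^\delta\le p_0^{-1/4}$, and put $\theta=\delta N^{m_1}/k$. Let $m$ be large, let $\Delta$ be an $m$-cell, and write $n=n_m$.

*Upper bound.* Call a site *strong* if $\xi_v>E_m/w_0$, and put $p=F(E_m/w_0)\le p_0$. By (W5), each strong site of $\Delta$ lies in an $m_1$-cell inside $\Delta$ on which $V\ge E_m$. Such a cell contains at most $k$ sites. So if $\Delta$ has at least $\delta n$ strong sites, then
$$\mu(\Delta\cap\{V\ge E_m\})\ge\delta nN^{m_1}/k\ge\theta N^m.$$
Since $\sum_{j\le\delta n}\binom nj\le\delta^{-\delta n}(1+\delta)^n\le(e/\delta)^{\delta n}$, the probability that $\Delta$ is bad is at most
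$$\sum_{j\le\delta n}\binom nj p^{n-j}\le(e/\delta)^{\delta n}p^{3n/4}\le p^{n/2}\le p^{N^m/2}.$$
By Lemma 3(i), $\mathbb E\,\mathcal N_M^{\rm D}([0,a\theta E_m))\le p^{N^m/2}$ for all $M\ge m$. The interval is open in $[0,\infty)$, so vague convergence and Fatou's lemma give
$$\mathcal N([0,a\theta E_m))\le F(E_m/w_0)^{N^m/2}. \tag{7}$$

*Lower bound.* Call $\Delta$ *empty* if $\xi_v\le E_m/(kw_1)$ at all its sites. This has probability at least $q^{kN^m}$, where $q=F(E_m/(kw_1))\le p_0$. For $m\ge M_0$, condition (W4) shows that only sites of $\Delta$ contribute to $V$ on $\Delta\setminus\mathcal V_m$. An empty cell therefore satisfies $\int_\Delta V\le nE_m/k\le E_mN^m$.

Let $\rho_M\in[0,1]$ be the proportion of empty $m$-cells in $K_M$. By Lemma 3(ii), vague convergence and compactness of the interval,
$$\mathcal N([0,bE_m])\ge N^{-m}\limsup_M\rho_M\quad\text{almost surely}.$$
Take expectations and apply Fatou's lemma to $1-\rho_M$. Since $q^{N^m}\le p_0^{N^m}\le N^{-m}$ for large $m$, we get
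$$\mathcal N([0,bE_m])\ge N^{-m}q^{kN^m}\ge F\big(E_m/(kw_1)\big)^{(k+1)N^m}. \tag{8}$$

*Choice of scale.* By (B), $E_m\asymp L^{-m\alpha}$. Given a small $\lambda$, use (7) with the largest $m$ such that $a\theta E_m>\lambda$. Use (8) with the smallest $m$ such that $bE_m\le\lambda$. In both cases $E_m\asymp\lambda$ and $N^m\asymp\lambda^{-d/\alpha}$, and the theorem follows. ∎

## 4. Existence of the IDS

Fix $t>0$ and write $\beta=\beta_t$. For an $m$-cell $\Delta$ and $0\le U\in L^1(\Delta)$, put
$$\Theta_\Delta(U)=\operatorname{Tr}e^{-2t(\phi(A_\Delta)+U)}.$$

**Lemma 4.** *For $0\le m\le M$, $\bullet\in\{\mathrm D,\mathrm N\}$ and nonnegative integrable potentials $U,U'$,*
$$0\le\Theta_\Delta(U)\le\beta N^m, \tag{9}$$
$$\Theta_\Delta(U)-\Theta_\Delta(U')\le2t\beta\int_\Delta(U'-U)_+, \tag{10}$$
$$0\le\operatorname{Tr}e^{-2tH^\bullet_M(U)}-\sum_{\Delta\subset K_M}\Theta_\Delta(U)\le kN^{M-m}. \tag{11}$$
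*In particular, $H_M^\bullet(U)$ has discrete spectrum.*

*Proof.* Since $Y_t$ has a density, the three operators in (3) have nonnegative kernels. The events are nested, so these kernels satisfy $q_U\le q_U^{\rm D}\le q_U^{\rm N}$ almost everywhere. In each case $\operatorname{Tr}e^{-2tH}$ is the integral of the squared kernel. The kernel $q_U$ is block diagonal, and $\Theta_\Delta(U)=\iint_{\Delta\times\Delta}q_U^2$. As $q_U\le p_t\le\beta$ and $\int p_t(x,\cdot)=1$, we get (9).

For (10), let $P=\mathbf 1_\Delta(U'-U)_+$. On $\Delta\times\Delta$ we have $q_{U+P}\le\min(q_U,q_{U'})$. Using (3), the bound $1-e^{-z}\le z$ and the invariance of $\mu$ under $X$, we find
$$\Theta_\Delta(U)-\Theta_\Delta(U')\le2\beta\iint_{\Delta\times\Delta}(q_U-q_{U+P})\le2\beta\int_K\mathbf E^x\!\int_0^tP(X_s)\,ds\,\mu(dx)=2t\beta\int P.$$

The first inequality in (11) follows from the ordering of the kernels. For the second it suffices to take $\bullet=\mathrm N$, and we first remove the potential. The difference $q^{\rm N}_U-q_U$ is the kernel of the expectation (3) taken over $\{S_t\ge\sigma_m\}$. It can only increase when $U$ is replaced by $0$, and the same holds for $q_U^{\rm N}+q_U$. Multiplying these two nonnegative kernels gives
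$$(q^{\rm N}_U)^2-q_U^2\le(q_0^{\rm N})^2-q_0^2 .$$
So we may assume $U=0$.

For bounded Borel $f$ on $K_M$, the strong Markov property of $Z$ at $\sigma_m$ gives
$$\big[(A_M^{\rm N}+1)^{-1}-(A_\oplus+1)^{-1}\big]f(x)=\sum_{v\in\mathcal V_m\cap K_M}\mathbf E^x\big[e^{-\sigma_m};Z_{\sigma_m}=v\big]\ \mathbf E^v\!\int_0^\infty e^{-u}f(\pi_MZ_u)\,du .$$
The sum has at most $r=kN^{M-m}$ terms, so the resolvent difference has rank at most $r$. Hence $A^{\rm N}_M$ has compact resolvent. By min-max, the eigenvalues in increasing order satisfy $\lambda_{j+r}(A_M^{\rm N})\ge\lambda_j(A_\oplus)$. The function $e^{-2t\phi}$ is decreasing and at most $1$, so
$$\operatorname{Tr}e^{-2t\phi(A^{\rm N}_M)}\le r+\operatorname{Tr}e^{-2t\phi(A_\oplus)}.$$
This proves (11). ∎

**Proof of Theorem 1.**

*Step 1: reduction to cells.* On an $m$-cell $\Delta$, put $V_\Delta(x)=\sum_{v\in\Delta}\xi_vW(x,v)$. On $\Delta\setminus\mathcal V_m$ we have
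$$V\ge V_\Delta,\qquad \mathbb E(V-V_\Delta)\le\bar\xi\varepsilon_m.$$
Taking $m=0$ and using (W1′), we see that $V$ is almost surely locally integrable. Put
$$\Lambda^\bullet_M=\int e^{-2t\lambda}\,\mathcal N^\bullet_M(d\lambda),\qquad B_{M,m}=N^{-M}\sum_{\Delta\subset K_M}\Theta_\Delta(V_\Delta),\qquad\eta_m=kN^{-m}+2t\beta\bar\xi\varepsilon_m,$$
where the sum runs over $m$-cells. Then $\sum_m\eta_m<\infty$ by (W3). By (10) and (11),
$$\mathbb E|\Lambda_M^\bullet-B_{M,m}|\le\eta_m\qquad(0\le m\le M). \tag{12}$$

*Step 2: the means converge.* Let $n\ge m\ge m_*$. Since $\pi_m\circ\pi_n=\pi_m$, each class $[v]_m$ is a disjoint union of classes of level $n$. Summing (W2) over them shows that $\sum_{w\in[v]_m}W(\pi_nx,w)$ is nondecreasing in $n$. As $\pi_nx=x$ for large $n$, and $\pi_mv\in[v]_m$, it follows that
$$W(\pi_mx,\pi_mv)\le\sum_{w\in[v]_m}W(x,w).$$

Let $\Delta$ be an $m$-cell. The classes $[v]_m$ with $v\in\Delta$ are disjoint, and each meets $\Delta$ only in $v$. Hence, for $x\in\Delta\setminus\mathcal V_m$,
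$$\sum_{v\in\Delta}\big(W(\pi_mx,\pi_mv)-W(x,v)\big)_+\le\sum_{w\notin\Delta}W(x,w)\le\varepsilon_m .$$
So the potential $V'_\Delta(x)=\sum_{v\in\Delta}\xi_vW(\pi_mx,\pi_mv)$ satisfies $\mathbb E(V'_\Delta-V_\Delta)_+\le\bar\xi\varepsilon_m$ almost everywhere on $\Delta$.

The isometry $\pi_m:\Delta\to K_m$ shows that $\Theta_\Delta(V'_\Delta)$ has the same law as $\Theta_{K_m}(V_{K_m})$. Thus (10) gives $\mathbb EB_{M,m}\le\mathbb EB_{m,m}+\eta_m$. By (12), for any two boundary conditions $\bullet$ and $\circ$,
$$\mathbb E\Lambda_M^\bullet\le\mathbb E\Lambda_m^\circ+3\eta_m\qquad(M\ge m\ge m_*).$$
Take $\limsup_M$ and then $\liminf_m$. It follows that $\mathbb E\Lambda_M^{\rm D}$ and $\mathbb E\Lambda_M^{\rm N}$ converge to a common finite limit $\Lambda(t)$.

*Step 3: almost sure convergence.* The variables $\Theta_\Delta(V_\Delta)$ take values in $[0,\beta N^m]$ by (9), and they are independent for disjoint cells. Each $m$-cell meets at most $k^2$ such cells, itself included. Therefore $\operatorname{Var}B_{M,m}\le k^2\beta^2N^{m-M}$, and (12) gives
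$$\mathbb E|\Lambda_M^\bullet-\mathbb E\Lambda_M^\bullet|\le2\eta_m+k\beta N^{(m-M)/2}.$$
With $m=\lfloor M/2\rfloor$, the right side is summable in $M$. So $\Lambda^\bullet_M\to\Lambda(t)$ almost surely.

Almost surely, this holds for both boundary conditions and all rational $t>0$. It then holds for all $t>0$, because each $\Lambda_M^\bullet$ is monotone in $t$, and $\Lambda$ is continuous as a finite limit of convex functions. Pointwise convergence of Laplace transforms on $(0,\infty)$ to a finite limit implies vague convergence to the measure with that transform [4, §XIII.1, Theorem 2a]. This measure is determined by $\Lambda$, so it is nonrandom and the same for both boundary conditions. ∎
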